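# Localization Length and Lifetimes of Dark States in a Frequency-Disordered Qubit Array

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random qubit frequencies localize the photons of a waveguide that is coupled to a qubit array. Here, we obtain the localization length $\xi$ for Gaussian frequency disorder from a closed formula with proven error bounds. The formula remains valid when the probe frequency lies inside the distribution of qubit frequencies, where the usual perturbation theory fails. For dense arrays it unites the three regimes seen in an eight-qubit experiment in one scaling function, and it predicts a disorder strength at which localization is strongest. We further prove that any nonzero disorder makes all but a vanishing fraction of the collective modes exponentially dark, and we find the limiting distribution of their decay exponents. The darkest mode of $N$ qubits decays at the rate $\exp[-N\max_\omega(2\xi)^{-1}+o(N)]$.

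## I. Introduction

Interference between multiply scattered waves can stop transport through a random medium [1]. In one dimension this Anderson localization occurs at any disorder strength, and the localization length $\xi$ measures how strong it is.

Waveguide quantum electrodynamics (wQED) offers an open system in which the disorder can be programmed [2]. An ordered array of $N$ qubits has subradiant, or dark, modes whose decay rates fall as $N^{-3}$ [3]. Brehm *et al.* [4] randomized the frequencies of eight transmons and observed the collapse of a dark-mode transmission peak. They computed $\xi$ numerically and found three types of dependence on the disorder strength $W$, as well as the law $\xi\propto W^{-2}$ at small $W$.

Analytical expressions for $\xi$ are known for chiral waveguides [5], for fully random positions [6], and to lowest order in the frequency spread [7]. The last of these requires a probe far from all qubit frequencies, which excludes most of the experimentally studied range. In the optics of quantum wells, inhomogeneous broadening is often treated by averaging the susceptibility [8], but we know of no error bound on the resulting $\xi$. Single-photon localization has been proven for a different model, with a random atomic density [9].

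Less is established about the lifetimes. For positional disorder, Tian and Lü [10] recently found numerically that typical subradiant rates are exponentially small in $N$, and explained this with a localized wave-packet ansatz. Resonance widths of the ordinary Anderson model are well studied [11]. For that model Klopp [12] proved, for bounded potentials and compact energy windows, that the logarithms of the widths are uniformly distributed up to a cutoff set by the Lyapunov exponent. His theorem does not cover the qubit array, whose effective potential has a pole at every qubit frequency.

We address both questions for the system of Ref. [4]. First, we derive a formula for $\xi$, with explicit error bounds, that connects weak, resonant and strong disorder. Second, we prove the counterpart of Klopp's law for the entire spectrum of the array, by a different method. Together, the two results give the lifetime exponent of the darkest state explicitly. To our knowledge neither was available for this system. All results are analytical, and the decimal numbers quoted are hand evaluations of the formulas.

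## II. Theoretical model

We consider one excitation in an array of equally spaced qubits with radiative rate $\Gamma$. A photon acquires the phase $\varphi\in(0,\pi)$ between neighbors. In the Markov approximation the Hamiltonian is [2]

$$H_{jk}=\omega_j\delta_{jk}-\frac{i\Gamma}{2}e^{i\varphi|j-k|},\qquad j,k=1,\dots,N. \tag{1}$$

Frequencies are counted from the mean qubit frequency. The $\omega_j$ are independent, with a Gaussian density $P$ of standard deviation $\sigma=W\Gamma$. Angular brackets denote the disorder average.

The coupling matrix has a tridiagonal inverse [2]. Let $(L\psi)_j=\psi_{j+1}+\psi_{j-1}-2\cos\varphi\,\psi_j$, with $\psi_0=e^{i\varphi}\psi_1$ and $\psi_{N+1}=e^{i\varphi}\psi_N$. Then $H=\mathrm{diag}(\omega_j)+uL^{-1}$ with $u=\Gamma\sin\varphi$, and the photon amplitudes at frequency $\omega$ obey

$$\psi_{j+1}+\psi_{j-1}=a_j\psi_j,\qquad a_j=2\cos\varphi+V_j,\qquad V_j=\frac{u}{\omega-\omega_j}. \tag{2}$$

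The lattice Hamiltonian of Ref. [4] gives the same recursion, with $u=2\Gamma\sin(\varphi/2)$, once its intermediate photon sites are eliminated. The potential $V_j$ has neither a mean nor a variance, however small $W$ is.

Take the solution with $\psi_0=e^{i\varphi}$, $\psi_1=1$, and put $m_j=\psi_j/\psi_{j+1}$. Equation (2) and current conservation give

$$m_j=\frac1{a_j-m_{j-1}},\qquad \operatorname{Im}m_j=\frac{\sin\varphi}{|\psi_{j+1}|^2}>0. \tag{3}$$

The determinant $D_N=\det(V-L)=\psi_{N+1}-e^{i\varphi}\psi_N$ fixes both the power transmission and the spectrum:

$$T_N=\frac{4\sin^2\varphi}{|D_N|^2},\qquad \det(\omega-H)=\frac{D_N}{\det(-L)}\prod_j(\omega-\omega_j), \tag{4}$$

where $|\det L|=2\sin\varphi$. Expanding in row $j$ yields

$$D_N=\psi_j\tilde\psi_j\,(a_j-m_L-m_R). \tag{5}$$

Here $m_L=m_{j-1}$, while $\tilde\psi_j$ and $m_R$ are the mirror images of $\psi_j$ and $m_L$, built from the qubits to the right of $j$. None of these four quantities depends on $\omega_j$.

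As in Ref. [4], we define

$$\frac1{\xi_N}=-\frac{\langle\ln T_N\rangle}{N},\qquad \frac1\xi=\lim_{N\to\infty}\frac1{\xi_N}. \tag{6}$$

The transfer matrix $Q_N$ in the plane-wave basis satisfies $T_N^{-1}=\cosh^2\ln\|Q_N\|$ and $\|Q_1\|\le1+\Gamma/|\omega-\omega_1|$. We use the theorems of Furstenberg and Kesten [13] in the following form. If the $a_j$ are real, independent, identically distributed and not constant, and $\langle\ln(1+|a_j|)\rangle<\infty$, then $N^{-1}\ln\|Q_N\|$ tends to a positive constant, almost surely and in mean. Hence $\xi<\infty$, and $-N^{-1}\ln T_N\to1/\xi$ almost surely at each fixed $\omega$.

## III. Localization length

We introduce $x=\omega/\sigma$, $\epsilon=\sin\varphi/W$, and the averaged response

$$G(x)=\Big\langle\frac1{x+i0-X}\Big\rangle=e^{-x^2/2}\Big(\int_0^xe^{t^2/2}dt-i\sqrt{\pi/2}\Big), \tag{7}$$

where $X$ is a standard normal variable. The missing mean and variance of $a_j$ are replaced by the complex numbers

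$$\bar a=2\cos\varphi+\epsilon G,\qquad v_2=\epsilon^2(xG-1-G^2). \tag{8}$$

Let $\lambda$ be the root of $\lambda+\lambda^{-1}=\bar a$ with $|\lambda|<1$. Its imaginary part $b=\operatorname{Im}\lambda$ is positive. The errors are controlled by

$$M_n=e^{1/2}\epsilon^n\Big\langle\Big|\frac1{x+i-X}-G(x)\Big|^n\Big\rangle\le C_n\Big(\frac{\epsilon}{1+x^2}\Big)^n, \tag{9}$$

with absolute constants $C_n$. Finally, $\bar m_k$, $\bar D_N$ and $\bar\xi_N$ refer to the ordered array in which every $a_j$ equals $\bar a$. Explicitly,

$$\bar D_N=\frac{\lambda^{1-N}(\lambda^{-1}-e^{i\varphi})^2-\lambda^{N-1}(\lambda-e^{i\varphi})^2}{\lambda^{-1}-\lambda}.$$

**Result 1.** *For all $N$, $\varphi$, $\omega$ and $W>0$,*

$$\Big|\frac1{\xi_N}-\frac1{\bar\xi_N}\Big|\le\frac{M_2}{N}\sum_{k=0}^{N-1}\frac1{(\operatorname{Im}\bar m_k)^2}, \tag{10}$$

$$\Big|\frac1\xi+2\ln|\lambda|\Big|\le\frac{M_2}{b^2}. \tag{11}$$

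*Moreover, the closed expression*

$$\frac1{\xi_{\rm an}}=-2\ln|\lambda|-\operatorname{Re}\frac{v_2}{\bar a^2-4} \tag{12}$$

*satisfies*

$$\Big|\frac1\xi-\frac1{\xi_{\rm an}}\Big|\le\frac{2M_3}{3b^3}+\frac{4M_2^2}{b^4|1-\lambda^4|}. \tag{13}$$

The proof is in Appendix A, and the consequences below are derived in Appendix B. The main consequence is a uniform bound on the relative error. For every $x_0$ there are $c,C>0$ such that

$$|\xi_{\rm an}/\xi-1|\le C\sqrt\epsilon\qquad\text{for all }\omega\le x_0\sigma\text{ and }\varphi,\epsilon<c. \tag{14}$$

One formula thus covers the resonant window and all frequencies below it.

Two familiar limits follow. Fix $\omega$ inside a band of the clean array, so that $2\cos K=2\cos\varphi+u/\omega$ with $0<K<\pi$, and let $K\neq\pi/2$. As $W\to0$,

$$\frac1\xi=\frac{u^2\sigma^2}{4\omega^4\sin^2K}+O(W^3). \tag{15}$$

The perturbative law [4,7] therefore survives the infinite variance of $V_j$. As $W\to\infty$ at fixed $\varphi$, we have, uniformly in $\omega$,

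$$1/\xi=\pi\Gamma P(\omega)+O(W^{-2}). \tag{16}$$

Between these limits a dense array obeys a third law. As $\varphi\to0$ at fixed $W$, again uniformly in $\omega$,

$$\frac1\xi=2\sqrt{\frac\varphi W}\,\Big[\operatorname{Re}\sqrt{G(x)}+o(1)\Big]. \tag{17}$$

At fixed $\omega\ne0$ the leading term is $2\sqrt{u/|\omega|}\,f(x)$, with $f(x)=\sqrt{|x|}\operatorname{Re}\sqrt{G(x)}$. Increasing the disorder moves $x$ towards zero, which produces three types of behavior:

- **Below the mean frequency**, $f$ vanishes both at $x\to-\infty$ and at $x=0$. Disorder first shortens $\xi$ and later lengthens it. The maximum $f\approx0.44$ lies at $x\approx-0.66$, so the shortest length is $\xi\approx1.14\sqrt{|\omega|/u}$, reached at $\sigma\approx1.5|\omega|$.
- **Above the mean frequency**, $f\to1$ as $x\to\infty$, which is the evanescent decay in the clean gap. For $\sigma\gg\omega$ we have $f\propto\sqrt x$, and disorder lengthens $\xi$.
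- **In the crossover region** $|\omega|\ll\sigma$, the length is $\xi\simeq(2\pi)^{-1/4}\sqrt{W/\varphi}$.

## IV. Lifetimes of the dark states

We write the eigenvalues of $H$ as $E_n-i\gamma_n$ and define decay exponents $s_n$ by $\gamma_n=\Gamma e^{-Ns_n}$.

**Result 2.** *Fix $\varphi$ and any $W>0$. The function $1/\xi(\omega)$ is continuous and vanishes at infinity. The limiting density of states $\rho(\omega)$ is a bounded probability density, and it is bounded away from zero on every bounded interval. For every bounded continuous function $F$, the following limits hold in probability as $N\to\infty$:*

$$\frac1N\sum_nF(E_n,s_n)\to\int d\omega\,\rho(\omega)\int_0^1d\alpha\,F\Big(\omega,\frac{\alpha}{2\xi(\omega)}\Big), \tag{18}$$

$$\max_ns_n\to s_*=\max_\omega\frac1{2\xi(\omega)}, \tag{19}$$

$$\frac1N\sum_ns_n\to\frac14\int\frac{\rho(\omega)}{\xi(\omega)}\,d\omega. \tag{20}$$

The proof is in Appendix C. It writes the density of states of one sample as a sum of Lorentzians in two ways, once over modes and once over qubits, and compares their heights. Only transmission at a fixed real frequency enters, so the poles of $V_j$ cause no difficulty.

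The sum of the widths is $N\Gamma/2$ in every sample. Equation (18) shows that nevertheless only $o(N)$ modes fail to be exponentially dark. The factor $1/4$ in Eq. (20) agrees with the wave-packet argument given for positional disorder in Ref. [10].

Since Eqs. (16) and (17) are uniform in frequency, they can be inserted into Eq. (19):

$$s_*\simeq c_*\sqrt{\varphi/W}\quad(\varphi\to0),\qquad s_*\simeq\sqrt{\pi/8}\,/W\quad(W\to\infty). \tag{21}$$

Here $c_*=\max_x\operatorname{Re}\sqrt{G(x)}\approx0.94$, attained near $x=0.9$. In a long dense array the largest exponent is therefore reached inside the band gap of the clean system.

## V. Comparison with experiment

The sample of Ref. [4] has $N=8$, $\Gamma/2\pi=6.4$ MHz and $\varphi\approx0.109$. Its strongest disorder is $W=2.04$, and its dark-mode peak lies about 6 MHz below the mean qubit frequency. This gives $\epsilon\approx0.054$, $x\approx-0.46$ and $G\approx-0.43-1.13i$.

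Equation (11) then yields $1/\xi=0.27\pm0.07$, and the finite-size expression gives $\bar\xi_8\approx3.3$. The reported value is $\xi_8\approx3$. No parameter is fitted, although the proven error bounds are wide at this $\epsilon$.

Reference [4] also uses $\xi_8$ at a transmission peak as an estimate of $\xi$, and notes that the two differ at weak disorder. This difference can be found exactly. At the clean peak $K=\pi n/N$, with $0<n<N$ and $K\ne\pi/2,\varphi$, Appendix B gives

$$\lim_{W\to0}\frac{\xi}{\xi_N}=\frac{3\Lambda^2-1}{2},\qquad \Lambda=\frac{1-\cos K\cos\varphi}{\sin K\sin\varphi}. \tag{22}$$

For the observed peak, $K=\pi/8$, the ratio is about 5.2. Even without loss, the peak thus reproduces the exponent of the $W^{-2}$ law but underestimates its prefactor fivefold.

## VI. Summary and outlook

We have obtained the localization length of a frequency-disordered wQED array with explicit error bounds, including the resonant regime. We have also proven that, together with the density of states, this length fixes the distribution of the decay exponents and the exponent of the darkest mode.

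The bounds of Result 1 always hold, but at weak disorder they become uninformative near the clean band edges, at $K=\pi/2$, and deep in the gap. Result 2 is asymptotic in $N$ and concerns radiative decay, so a uniform non-radiative width must be added to every $\gamma_n$. Its proof relies on random frequencies and does not settle the purely positional disorder of Ref. [10]. That case, and the extension to several excitations [6], remain open.

## Appendix A: Error bounds for the localization length

We combine three known ideas: a contour shift in the disorder average [14], Lindeberg's replacement of one variable at a time, and a closure of moments in the spirit of Pastur and Figotin [15].

**One qubit.** Let $h(a)$ be analytic in a neighborhood of $\operatorname{Im}a\le0$, with at most logarithmic growth. Write $a=2\cos\varphi+\epsilon/(x-X)$, and let $p$ be the density of $X$. For $\operatorname{Im}X\le0$ we have $\operatorname{Im}a\le0$, and the singularity of $h(a)$ at $X=x$ is at most logarithmic. The contour can therefore be lowered:

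$$\langle h(a)\rangle=\int p(X-i)\,h(A)\,dX,\qquad A=2\cos\varphi+\frac{\epsilon}{x+i-X}.$$

The weight $p(X-i)$ has integral one and modulus $e^{1/2}p(X)$. With this weight, $A$ has mean $\bar a$ and variance $-\epsilon^2(G'+G^2)$. The variance equals $v_2$ because $G'=1-xG$. In particular, $|v_2|\le M_2$.

The segment from $\bar a$ to $A$ lies in the lower half-plane. Taylor's theorem gives, with suprema taken over that half-plane,

$$|\langle h\rangle-h(\bar a)|\le\tfrac12M_2\sup|h''|, \tag{A1}$$

$$|\langle h\rangle-h(\bar a)-\tfrac12v_2h''(\bar a)|\le\tfrac16M_3\sup|h'''|. \tag{A2}$$

The inequality in Eq. (9) follows from $|G-(x+i)^{-1}|\le C/(1+x^2)$ and

$$\Big|\frac1{x+i-X}-\frac1{x+i}\Big|\le\frac{|X|(1+|X|)}{1+x^2}.$$

**Finite arrays.** Replace $a_N,a_{N-1},\dots,a_1$ by $\bar a$, one at a time. By Eq. (5), the step at site $j$ lowers $\ln|D_N|$ by $\operatorname{Re}[h(a_j)-h(\bar a)]$, where

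$$h(a)=\ln(a-m_{j-1}-\bar m_{N-j}).$$

This function is independent of $\omega_j$, and $|h''|\le(\operatorname{Im}\bar m_{N-j})^{-2}$ by Eq. (3). Summing Eq. (A1) over $j$ and using Eq. (4) proves Eq. (10).

**Infinite arrays.** Put $\chi_j=\psi_{j+1}-\lambda\psi_j$ and $g_j=1/(\lambda^{-1}-m_j)$, so that $|g_j|\le1/b$. Equation (2) gives

$$\chi_j/\chi_{j-1}=\lambda^{-1}(a_j-\lambda-m_{j-1})\,g_{j-1}. \tag{A3}$$

The modulus of $\chi_N/D_N=(1-\lambda m_N)/(1-e^{i\varphi}m_N)$ is bounded above and below for $\operatorname{Im}m_N\ge0$. Hence $1/\xi=2\lim N^{-1}\langle\ln|\chi_N|\rangle$.

Now take $h(a)=\ln(a-\lambda-m_{j-1})$. It satisfies $\operatorname{Re}h(\bar a)=-\ln|g_{j-1}|$, $h''(\bar a)=-g_{j-1}^2$, $|h''|\le b^{-2}$ and $|h'''|\le2b^{-3}$. Equation (A1) then proves Eq. (11), and Eq. (A2) gives

$$\Big|\frac1\xi+2\ln|\lambda|+\operatorname{Re}\big(v_2[g^2]\big)\Big|\le\frac{2M_3}{3b^3}. \tag{A4}$$

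Square brackets denote the limit of the average over disorder and over $j\le N$. We take it along a subsequence on which all the bounded averages used here converge.

To find $[g^2]$, let $w_j=1/(a_j-\lambda-m_{j-1})$. Equation (3) becomes $g_j=\lambda+\lambda^2w_j$. Applying Eq. (A1) to $w_j$ and to $w_j^2$ gives

$$[w]=[g]+e_1,\quad [w^2]=[g^2]+e_2,\qquad |e_1|\le\frac{M_2}{b^3},\quad |e_2|\le\frac{3M_2}{b^4}.$$

With $g_*=\lambda/(1-\lambda^2)$, these linear relations yield $[w]=g_*+e_1/(1-\lambda^2)$ and

$$(1-\lambda^4)\big([g^2]-g_*^2\big)=\frac{2\lambda^3e_1}{1-\lambda^2}+\lambda^4e_2.$$

Since $|1-\lambda^2|\ge2b|\lambda|$, the right side has modulus at most $4M_2/b^4$. Inserting this and $g_*^2=1/(\bar a^2-4)$ into Eq. (A4) proves Eq. (13).

## Appendix B: Model (1) in the limiting regimes

**Uniform accuracy.** Here the constants may depend on $x_0$. Put $q=\bar a-2=\epsilon G-4\sin^2(\varphi/2)$. By Eq. (7), $|G|\asymp1/(1+|x|)$, $\operatorname{Im}G<0$, and $\operatorname{Re}G\le0$ for $x\le0$. For $x\le x_0$, both $G$ and $q$ therefore stay in a sector that avoids the positive real axis.

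For small $\varphi$ and $\epsilon$ we have $\lambda=1-\sqrt q+O(q)$, and so

$$b\asymp|1-\lambda^4|\asymp|q|^{1/2}\ge c\sqrt{\epsilon/(1+|x|)}.$$

Define $\eta=\epsilon/[(1+x^2)b]$. Then $\eta\le C\sqrt\epsilon$ and $\eta^2/b\le C\sqrt\epsilon$. The right side of Eq. (13) is thus at most $C\sqrt\epsilon\,\eta^2$, and Eq. (14) follows once we show that $1/\xi_{\rm an}\ge c\eta^2$.

The imaginary part of $\lambda+\lambda^{-1}=\bar a$ gives

$$-2\ln|\lambda|=\ln\big(1+\epsilon|\operatorname{Im}G|/b\big)>0. \tag{B1}$$

Fix a sufficiently large $x_1$. For $x<-x_1$ we have $v_2=\epsilon^2x^{-4}[1+O(x^{-2})]$, and the argument of $\bar a^2-4=q(4+q)$ is close to $-\pi$. The second term of Eq. (12) is then at least $c\eta^2$. For $-x_1\le x\le x_0$, expression (B1) is at least $c\eta$. At small $\epsilon$ it dominates the second term, which is $O(\eta^2)$. This proves Eq. (14).

**Dense arrays.** For bounded $x$ and fixed $W$ we have $q=\epsilon[G+O(\varphi)]$. Equation (11) then gives $1/\xi=2\sqrt\epsilon\operatorname{Re}\sqrt G+O(\epsilon)$.

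For large $|x|$, note that Eq. (A3) also holds with $\lambda$ replaced by any $e^{i\theta}$, $0<\theta<\pi$. Equation (A1) and $\ln|1+z|\le|z|$ then give

$$\frac1\xi\le\frac{2|\bar a-2\cos\theta|}{\sin\theta}+\frac{M_2}{\sin^2\theta}.$$

The choice $\theta^2=\varphi^2+\epsilon/(1+|x|)$ yields $1/\xi\le C\sqrt{\epsilon/(1+|x|)}$ for $\varphi,\epsilon\le1$. Since $G\to0$ at infinity as well, Eq. (17) holds uniformly in $x$.

**Strong disorder.** As $\epsilon\to0$ at fixed $\varphi$, we have $b=\sin\varphi+O(\epsilon)$ uniformly in $x$. Also, $\epsilon|\operatorname{Im}G|=\pi uP(\omega)$. Equations (11) and (B1) give Eq. (16).

**Weak disorder.** As $\sigma\to0$ at fixed $\omega$, we have $\bar a=2\cos K+O(\sigma^2)$, with an exponentially small imaginary part. Furthermore, $\lambda\to e^{iK}$, $v_2=u^2\sigma^2/\omega^4+O(\sigma^4)$ and $M_n=O(\sigma^n)$. Equations (12) and (13) give Eq. (15).

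**Transmission peaks.** At $K=\pi n/N$ the clean transfer matrix is $\pm1$, so $T_N=1$. This is a maximum over real $\bar a$, and hence $1/\bar\xi_N=O(\sigma^4)$. Repeating the replacement argument with Eq. (A2) gives

$$\frac N{\xi_N}=-\operatorname{Re}\sum_jv_2\big\langle(\bar a-m_{j-1}-\bar m_{N-j})^{-2}\big\rangle+O(\sigma^3).$$

The averaged quantities are bounded and tend in probability to their clean values. At perfect transmission $\psi^*$ is outgoing on the right, so $m_R=(\psi_{j+1}/\psi_j)^*$. The clean denominator is therefore $-2i\sin\varphi/|\psi_j|^2$, and

$$\frac1{\xi_N}=\frac{u^2\sigma^2}{4\omega^4\sin^2\varphi}\,\frac1N\sum_j|\psi_j|^4+o(\sigma^2).$$

Decomposing the clean $\psi_j$ into the waves $e^{\pm iKj}$ gives

$$|\psi_j|^2=\frac{\sin\varphi}{\sin K}\Big[\Lambda+\sqrt{\Lambda^2-1}\cos(2Kj+\text{const})\Big].$$

The sums of $e^{2iKj}$ and $e^{4iKj}$ over the array vanish, so the squared bracket has mean $(3\Lambda^2-1)/2$. Comparison with Eq. (15) proves Eq. (22).

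## Appendix C: Distribution of the decay rates

We set $\Gamma=1$ and $P_0=\max P$.

**1. Two sums of Lorentzians.** Almost surely the $\omega_j$ are distinct. By Eqs. (3) and (5), $D_N$ then has no real zero and has a simple pole at each $\omega_j$. Hence all $\gamma_n>0$.

By Eqs. (4) and (5), $\det(\omega-H)$ depends on $\omega_j$ only through the factor $\zeta_j-\omega_j$, where

$$\zeta_j=\omega-u/\Delta_j,\qquad \Delta_j=m_L+m_R-2\cos\varphi.$$

Thus $(\omega-H)^{-1}_{jj}=1/(\zeta_j-\omega_j)$. Let $y_j=\operatorname{Im}\zeta_j>0$. The function $\mathcal N(\omega)=-\pi^{-1}\operatorname{Im}\operatorname{tr}(\omega-H)^{-1}$ has the two representations

$$\mathcal N=\sum_n\mathcal L_n=\sum_j\mathcal N_j,\qquad \mathcal L_n=\frac{\gamma_n/\pi}{(\omega-E_n)^2+\gamma_n^2},\qquad \mathcal N_j=\frac{y_j/\pi}{|\zeta_j-\omega_j|^2}. \tag{C1}$$

It is proportional to the Wigner delay time, whose link to resonance widths is also used in Ref. [11].

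Each $\mathcal N_j$ is a normalized Lorentzian in $\omega_j$. As in Wegner's estimate [16], every event $B$ determined by the other frequencies therefore satisfies

$$\langle\mathcal N_j1_B\rangle\le P_0\operatorname{Prob}(B). \tag{C2}$$

In particular, $\rho_N=\langle\mathcal N\rangle/N$ is a probability density bounded by $P_0$.

**2. Local widths.** Let $T_L$ and $T_R$ be the transmissions of the subarrays on the two sides of $j$. Equations (3) and (4) give

$$y_j=\frac{T_L|e^{-i\varphi}-m_L|^2+T_R|e^{-i\varphi}-m_R|^2}{4|\Delta_j|^2},\qquad |e^{-i\varphi}-m_{L,R}|\ge\sin\varphi. \tag{C3}$$

The density of $a_k$ is at most $C(1+\omega^2)$. Given $m_{k-1}$, the condition $|m_k|>r$ confines $a_k$ to an interval of length $2/r$. Hence

$$\operatorname{Prob}(|m_{L,R}|>r)\le C(1+\omega^2)/r. \tag{C4}$$

Next, let $\omega$ be bounded and $j\ge2$; the case $j=1$ is the mirror image of $j=N$. Except with probability $C/r$, both $|m_{j-2}|$ and $|a_{j-1}|$ are at most $r$. By Eq. (3), two such values of $a_{j-1}$ that both give $|\Delta_j|<\delta$ differ by at most $8\delta r^2$. Choosing $r=\delta^{-1/3}$ gives

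$$\operatorname{Prob}(|\Delta_j|<\delta)\le C\delta^{1/3}. \tag{C5}$$

By Eqs. (C3)–(C5), $\ln y_j-\ln(T_L+T_R)$ is bounded in probability. For $j/N\to\alpha\in(0,1)$ it follows that, in probability,

$$-N^{-1}\ln y_j\to s(\omega,\alpha)=\min(\alpha,1-\alpha)/\xi(\omega). \tag{C6}$$

**3. Continuity of $1/\xi$.** We have $\int\mathcal L_n(\omega')\ln|\omega-\omega'|\,d\omega'=\ln|\omega-E_n+i\gamma_n|$. Equation (4) therefore becomes a Thouless formula [17],

$$\frac1{\xi_N(\omega)}=2\int\ln|\omega-\omega'|\,[\rho_N(\omega')-P(\omega')]\,d\omega'.$$

Both densities are normalized and bounded by $P_0$, so the functions $1/\xi_N$ are uniformly equicontinuous. They are also bounded by $2\langle\ln\|Q_1\|\rangle$, which vanishes as $|\omega|\to\infty$. Consequently $1/\xi_N\to1/\xi$ uniformly on the real line, and the limit is continuous and vanishes at infinity.

**4. Density of states.** Let $\operatorname{Im}z>0$, and cut the array into uncoupled blocks of $l$ qubits. The coupling across a cut factorizes, so this changes $H$ by a matrix of rank at most $2N/l$. Both resolvents have norm at most $1/\operatorname{Im}z$, because the matrix $\cos\varphi(j-k)$ is positive semidefinite. For any interval $J$ of sites, $N^{-1}\sum_{j\in J}(z-H)^{-1}_{jj}$ therefore changes by at most $4/(l\operatorname{Im}z)$.

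For the independent blocks and $|J|/N\to\alpha$, the law of large numbers gives the limit $\alpha\,\mathcal G_l(z)$. Here $\mathcal G_l$ is the Stieltjes transform of $\rho_l$. Taking $J$ to be the whole array shows that $\mathcal G_l$ has a limit $\mathcal G$, with $|\mathcal G-\mathcal G_l|\le4/(l\operatorname{Im}z)$. Thus $\mathcal G$ is the transform of a density $\rho\le P_0$. Letting $z\to i\infty$ and then $l\to\infty$ shows that $\int\rho=1$.

Now $(z-H)^{-1}_{jj}$ is the Stieltjes transform of $\mathcal N_j(\omega)$, and convergence of these transforms implies convergence of the measures. For every continuous $\Phi$ of compact support we obtain, in probability,

$$\frac1N\sum_j\int\mathcal N_j(\omega)\,\Phi(\omega,j/N)\,d\omega\to\int d\omega\,\rho(\omega)\int_0^1d\alpha\,\Phi(\omega,\alpha). \tag{C7}$$

For bounded $\omega$, Eq. (C5) keeps $\zeta_j$ in a fixed bounded set with probability at least $1/2$. On that set the average of $\mathcal N_j$ over $\omega_j$ is bounded below, because $P$ is positive and continuous. Hence $\rho$ is bounded away from zero on bounded intervals.

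**5. Heights from the sum over modes.** Draw $\omega$ from the probability density $\mathcal L_n$. Then $|\omega-E_n|\le N\gamma_n$ except with probability $1/N$, and in that range $\mathcal N\ge1/(7N^2\gamma_n)$.

Since $\int\mathcal N=N$, the set on which $\mathcal N>N^2/\gamma_n$ has length at most $\gamma_n/N$. Its probability is thus at most $1/N$. Outside these two exceptional sets, $N^{-1}\ln\mathcal N=s_n+O(N^{-1}\ln N)$.

Let $F$ be continuous, with compact support in $\mathbb R\times(0,\infty)$. Modes that contribute to $F$ have exponentially small $N\gamma_n$, so $E_n$ may be replaced by $\omega$. Uniformly over samples,

$$\frac1N\sum_nF(E_n,s_n)=\frac1N\int\mathcal N(\omega)\,F\big(\omega,N^{-1}\ln\mathcal N(\omega)\big)\,d\omega+o(1). \tag{C8}$$

**6. Heights from the sum over qubits.** Fix $\omega$ and $\delta>0$. Let $j/N\to\alpha\in(0,1)$ and write $s=s(\omega,\alpha)$. Let $B$ be the event $|N^{-1}\ln y_j+s|\le\delta$, which does not involve $\omega_j$. Three events carry a vanishing part of $\langle\mathcal N_j\rangle$:

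- The complement of $B$ carries $o(1)$, by Eqs. (C2) and (C6).
- The event $|\operatorname{Re}\zeta_j-\omega_j|>Ny_j$ carries at most $P_0/N$.
- The part of $B$ on which $\mathcal N>e^{N(s+2\delta)}$ carries at most $NP_0e^{-N\delta}$. This follows from $\mathcal N_j\le e^{N(s+\delta)}$ on $B$, from $\langle\mathcal N\rangle\le NP_0$, and from Markov's inequality.

Outside these events $\mathcal N\ge1/(7N^2y_j)$, so that $|N^{-1}\ln\mathcal N-s|\le2\delta$ for large $N$. Since $\delta$ is arbitrary,

$$\big\langle\mathcal N_j\,\big|F(\omega,N^{-1}\ln\mathcal N)-F(\omega,s(\omega,j/N))\big|\big\rangle\to0.$$

The left side is at most $2P_0\max|F|$, so dominated convergence applies in $\omega$ and $\alpha$. We insert $\mathcal N=\sum_j\mathcal N_j$ into Eq. (C8) and use Eq. (C7) with $\Phi(\omega,\alpha)=F(\omega,s(\omega,\alpha))$. This proves Eq. (18) for these $F$. The limit is a probability measure on $\mathbb R\times(0,\infty)$, so the convergence extends to all bounded continuous $F$.

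**7. The darkest mode.** Equation (18) and the positivity of $\rho$ imply $\max_ns_n\ge s_*-\delta$ with probability tending to one.

For the opposite bound, suppose that some $\gamma_n\le\gamma_0=e^{-N(s_*+\delta)}$. The interval $|\omega-E_n|\le\gamma_n$ carries half the weight of $\mathcal L_n$, and on it $\mathcal N\ge1/(2\pi\gamma_0)$. At each point of this interval the largest $\mathcal N_j$ is at least $\mathcal N/N$, which forces $y_j\le2N\gamma_0$.

With probability tending to one all $|\omega_j|\le N$. Then $\|H\|\le3N/2$, the interval lies in $[-2N,2N]$, and

$$\frac12\le N\sum_j\int_{-2N}^{2N}\mathcal N_j\,1_{\{y_j\le2N\gamma_0\}}\,d\omega.$$

Markov's inequality and Eq. (C2) give

$$\operatorname{Prob}\big(\min_n\gamma_n\le\gamma_0\big)\le o(1)+2NP_0\sum_j\int_{-2N}^{2N}\operatorname{Prob}(y_j\le2N\gamma_0)\,d\omega. \tag{C9}$$

It remains to show that the integrand is exponentially small, uniformly in $j$ and $\omega$. By step 3 we can fix $l$ such that, for all $\omega$,

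$$\langle\ln\|Q_l\|\rangle\le l/(2\xi_l)+\ln2\le l(s_*+\delta/8).$$

The moments $\langle\|Q_l\|^{1/2}\rangle$ are also bounded uniformly in $\omega$. The shorter side of qubit $j$ contains $k\le N/2$ qubits, and $-\ln T_k\le2\ln\|Q_k\|$. The quantity $\ln\|Q_k\|$ is at most a sum of independent block terms and fewer than $l$ single-qubit terms. Chernoff's bound therefore gives $T_k\ge e^{-N(s_*+\delta/4)}$, except with probability $Ce^{-cN}$.

By Eq. (C4), $|m_{L,R}|\le e^{N\delta/4}$ except with probability $CN^2e^{-N\delta/4}$. When both estimates hold, Eq. (C3) gives $y_j\ge c\,e^{-N(s_*+3\delta/4)}$, which exceeds $2N\gamma_0$ for large $N$. The right side of Eq. (C9) thus tends to zero, proving Eq. (19).

Finally, $\gamma_n\le N/2$ and Eq. (19) confine all $s_n$ to a fixed bounded interval with probability tending to one. Equation (18), applied to a truncation of $F=s$, then proves Eq. (20).
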